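\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ii}{{\rm i}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cH}{{\cal H}}
\newcommand{\hf}{\tfrac12}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf A Note on Fermion Pairs in the Haldane-Shastry Chain}\\
\vspace{12mm}
{\large\bf Abstract}
\end{center}
\begin{quote}
The su(2) Haldane-Shastry chain can be written in terms of fermions
with the dispersion of the free su(1$|$1) chain. We prove that this
non-linear transformation maps the N\'eel state to a BCS state, in
which the modes $k<N/2$ and $N-k$ are occupied together with
probability $N/(2N-2k)$. This gives its overlaps with a complete set of
eigenstates in product form, and exact expressions for the return
amplitude and for the intensity of the longest spin wave at all times.
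The state of antipodal singlets is expanded in the same way.
\end{quote}

\vspace{8mm}

The inverse-square spin chain of Haldane and Shastry
\cite{Haldane88,Shastry88} has energy levels which are sums of mode
energies, with degeneracies that are due to a Yangian symmetry
\cite{HHTBP92,BGHP93}. G\"ohmann and Wadati \cite{GoWa95} diagonalized
its su(1$|$1) version by a Fourier transform and noted that no explicit
transformation was known for su(2). Much has been learned since. The
spectrum is that of a classical nearest-neighbour chain \cite{BBH10}.
The Gelfand-Tsetlin basis of the Yangian is an orthogonal eigenbasis
\cite{TaUg97,Uglov98}, and norms and overlaps within a Yangian multiplet
have been calculated \cite{JLM26}. The antiperiodic su(2) chain
\cite{FuKa96} has been shown to be equivalent to the su(1$|$1) chain
\cite{BFG20,KlLe26}. The Fourier transform, however, yields more than a
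spectrum and a basis. It turns a product state into a Slater determinant
of modes and thereby solves its time evolution. For su(2), to our
knowledge, no product state except the fully polarized ones has been
expanded in eigenstates at general length.

In this letter we extend this stronger kind of solution to the N\'eel
state of the su(2) chain. The transformation that diagonalizes the
chain is not linear. We find that it nevertheless maps the N\'eel state
to a product of independent fermion pairs with elementary amplitudes.
The result is exact for every even length. We first state it, then
construct the transformation in the form we need, and then give the
proof and some consequences.

We label the sites by $j=0,\dots,N-1$, put $\omega=\exp(2\pi\ii/N)$, and
use
\begin{equation}\label{H}
 H=\sum_{j<k}\frac{1-P_{jk}}{2\sin^2((j-k)\pi/N)} ,
\end{equation}
which is $-1/2$ times the Hamiltonian of \cite{GoWa95}. In the
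su(1$|$1) case the result of that paper reads
$H=\sum_k\varepsilon_k\tilde c_k^\dagger\tilde c_k$ with
$\varepsilon_k=k(N-k)$. For $N=2M$ the state with the even sites occupied
is proportional to
$\prod_{k=0}^{M-1}(\tilde c_k^\dagger+\tilde c_{k+M}^\dagger)\ket0$.
From now on $P_{jk}$ exchanges two spins $1/2$. Besides
$S^\pm=\sum_j\sigma_j^\pm$ and $S^z=\hf\sum_j\sigma^z_j$ we need
\begin{equation}\label{DV}
 D=\sum_{j\ne k}\frac{\omega^j}{\omega^j-\omega^k}\,
   \sigma_j^+\sigma_k^- ,\qquad
 V=\prod_j\,(\omega^j\sigma_j^++\sigma_j^-) .
\end{equation}
Up to a polynomial in the total spin, $D$ is a level one generator of
the Yangian. The unitary operator $V$ reverses all spins and twists them
once around the ring.

The transformation has the following properties. There is an
orthonormal basis $\ket s$, labelled by words $s=(s_1,\dots,s_N)$ with
$s_a=\pm1$, in which $S^z=\hf\sum_as_a$ and
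\begin{equation}\label{Ising}
 H=\sum_{k=1}^{N-1}\varepsilon_k\frac{(1-s_k)(1+s_{k+1})}{4},\qquad
 D=\frac12\sum_{a=1}^N\lambda_as_a,\qquad
 \lambda_a:=\frac{N+1}{2}-a .
\end{equation}
Translations are diagonal in this basis, and $V\ket s=\ket{{-s}}$ up to a
phase. Furthermore $S^+=\sum_aE_a$, where $E_a$ annihilates $\ket s$ if
$s_a=+1$ and otherwise changes $s_a$ to $+1$, with an amplitude of
squared modulus
\begin{equation}\label{W}
 W_a(s)=\prod_{b\ne a}\Bigl(1+\frac{s_b}{a-b}\Bigr) .
\end{equation}

We regard the domain walls of a word as fermions. Let $n_0=(1-s_1)/2$
and $n_k=(1-s_ks_{k+1})/2$ for $1\le k\le N-1$, and define Fermi
operators $f_k$ by identifying $\ket s$ with the Fock state having these
occupation numbers. Since $\varepsilon_a-\varepsilon_{a-1}=2\lambda_a$,
(\ref{Ising}) becomes
\begin{equation}\label{free}
 H=\frac12\sum_{k=1}^{N-1}\varepsilon_kf_k^\dagger f_k-D .
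\end{equation}
Thus the su(2) Hamiltonian differs from one half of the su(1$|$1)
Hamiltonian only by the conserved operator $D$. In $H+D$ the coefficient
of $\sigma_j^+\sigma_k^-$ is $-e^{\ii x}\cos x/(2\sin^2x)$ with
$x=(j-k)\pi/N$. Rotations of the spins about the $z$ axis remove the
factor $e^{\ii x}$, so $H+D$ is the antiperiodic chain
(cf.\ \cite{KlLe26}). These rotations change a N\'eel state only by a
phase.

Our main result is the following. {\em Let $N=2M$, and let $\ket\cN$ be
either of the two N\'eel states. With a suitable choice of the phases of
the basis vectors,
\begin{equation}\label{BCS}
 \ket\cN=\frac{1+f_0^\dagger}{\sqrt2}\,f_M^\dagger\prod_{k=1}^{M-1}
 \Bigl(\sqrt{1-p_k}+\sqrt{p_k}\,f_k^\dagger f_{N-k}^\dagger\Bigr)\ket0 ,
 \qquad p_k=\frac{M}{N-k} .
\end{equation}}%
Write $\bar a=N+1-a$, and call $s$ a mirror word if $s_{\bar a}=-s_a$
for all $a$. This means that $n_M=1$ and $n_k=n_{N-k}$ for $0<k<M$. Since
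\begin{equation}\label{norm}
 \frac{p_k}{1-p_k}=\frac{M}{M-k},\qquad
 \prod_{k=1}^{M-1}(1-p_k)=2\binom NM^{-1},
\end{equation}
(\ref{BCS}) is equivalent to the statement that the weight
$\mu(s):=|\langle s\ket\cN|^2$ vanishes unless $s$ is a mirror word, and
that for mirror words
\begin{equation}\label{mu}
 \mu(s)=\binom NM^{-1}\prod_{k=1}^{M-1}\Bigl(\frac{M}{M-k}\Bigr)^{n_k} .
\end{equation}

Let us first establish the properties of the basis. We do not claim the
basis as new. The construction is the static counterpart of that in
\cite{TaUg97,Uglov98}, with the Dunkl operators of \cite{BGHP93} and the
recursion of \cite{KnSa97}. Let $\cF$ be the space of square summable
functions on the $N!$ orderings $(z_1,\dots,z_N)$ of the $N$-th roots of
unity. Let $K_{ij}$ exchange $z_i$ and $z_j$, and put $K_i=K_{i,i+1}$ and
$\theta_{ij}=z_i/(z_i-z_j)$. Then
$\bar\theta_{ij}=\theta_{ji}=1-\theta_{ij}$. The operators
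\begin{equation}
 d_i=\sum_{j>i}\theta_{ij}K_{ij}-\sum_{j<i}\theta_{ji}K_{ij},\qquad
 \cH=2\sum_{i<j}\theta_{ij}\theta_{ji}(1-K_{ij})
\end{equation}
are Hermitian, and
$(\Phi\psi)(z_1,\dots,z_N):=z_1\psi(z_2,\dots,z_N,z_1)$ is unitary. With
$d_{N+1}=d_1$ they satisfy
\begin{gather}
 K_id_i-d_{i+1}K_i=1,\qquad [K_i,d_j]=0\quad(j\ne i,i+1),\label{rel1}\\
 \Phi d_i=d_{i+1}\Phi,\qquad [\cH,K_i]=0,\qquad
 [\cH,\Phi]=-2d_1\Phi .\label{rel2}
\end{gather}
For (\ref{rel1}) write
$d_i=\sum_{j\ne i}\theta_{ij}K_{ij}-\sum_{j<i}K_{ij}$. Conjugation by
$\Phi$ raises all indices cyclically and then multiplies $K_{1l}$ by
$z_1/z_l$, which turns $\theta_{l1}K_{1l}$ into $-\theta_{1l}K_{1l}$.
This gives the first relation in (\ref{rel2}). The other two hold because
$\cH$ commutes with all permutations of the coordinates and
$[\cH,z_1]=-2\sum_{j>1}\theta_{1j}z_jK_{1j}=-2d_1z_1$.

For an arrangement $w=(w_1,\dots,w_N)$ of the letters $1,\dots,N$ we seek
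a unit vector $\psi_w$ with $d_i\psi_w=\lambda_{w_i}\psi_w$. A constant
function serves for $w=(1,\dots,N)$, since
$\sum_{j\ne i}\theta_{ij}=(N-1)/2$. There are two ways of producing new
solutions. By (\ref{rel2}), $\Phi$ moves the last letter to the front.
By (\ref{rel1}), with $r=w_{i+1}-w_i$, the vector $(K_i-1/r)\psi_w$
belongs to the arrangement $w'$ with $w_i$ and $w_{i+1}$ exchanged. Its
squared norm is $1-1/r^2$, because
$\langle\psi_w|K_i|\psi_w\rangle=1/r$. Thus, with the letters placed on a
circle, we may rotate the circle and exchange any two neighbours that are
not consecutive integers.

These reversible moves connect all arrangements. Suppose that
$1,\dots,a$ form a block on the circle, in this order. If the letter
following the block is not $a+1$, it is at least $a+2$ and can be moved
backwards through the block. Repeating this, we extend the block by $a+1$.
So all $N!$ vectors $\psi_w$ exist, and they form an orthonormal basis of
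$\cF$. By (\ref{rel2}) they are eigenvectors of $\cH$. The eigenvalue is
zero for the constant function. It is unchanged by an exchange, and it
changes by $-2\lambda_a=\varepsilon_{a-1}-\varepsilon_a$ when $a$ is moved
from the end to the front. Hence it is the sum of those $\varepsilon_k$
for which $k+1$ stands to the left of $k$ in $w$.

We identify a spin state with $\ell$ up spins and amplitudes $\phi$ with
the function $\phi(\{z_1,\dots,z_\ell\})/\sqrt{\ell!\,(N-\ell)!}$, where
$z_1,\dots,z_\ell$ are the positions of the up spins. This is an isometry
onto the functions invariant under $G=S_\ell\times S_{N-\ell}$. On these
functions $\cH$ acts as $H$, the operator
$d_1+\dots+d_\ell=\sum_{i\le\ell<j}\theta_{ij}K_{ij}$ acts as $D$, and
$\Phi^{N-\ell}$ acts as $V$.

For a set $I$ of $\ell$ letters let $\cF_I$ be the span of the $\psi_w$
with $\{w_1,\dots,w_\ell\}=I$. It is stable under $G$. If
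$\sum_wc_w\psi_w$ is invariant under $K_i$ and $r>0$, then $c_{w'}$ is a
fixed multiple of $c_w$, with $(r+1)|c_{w'}|^2=(r-1)|c_w|^2$. A
$G$-invariant vector in $\cF_I$ is therefore determined by the
coefficient of the arrangement in which both blocks are increasing. So
the invariant vectors in $\cF_I$ form a space of dimension at most one.
There are $\binom N\ell$ independent invariants and as many sets $I$, so
the dimension is exactly one. We call the normalized invariant $\ket s$,
where $s_a=+1$ precisely for $a\in I$. Its coefficients satisfy
\begin{equation}\label{cw}
 |c_w|^2=\frac{1}{\ell!\,(N-\ell)!}{\prod_{i<j}}'
 \Bigl(1+\frac{1}{w_j-w_i}\Bigr),
\end{equation}
where $i$ and $j$ lie in the same block. Here we used that
$\prod_{i<j}(1+1/(x_j-x_i))$, summed over all orderings of $\ell$
distinct numbers, equals $\ell!$. Indeed, the sum times the Vandermonde
determinant is an antisymmetric polynomial of degree at most
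$\ell(\ell-1)/2$. So the sum is constant, and its value follows by
separating the numbers widely.

If $c_w\ne0$, then $k+1$ stands to the left of $k$ precisely when
$k\notin I$ and $k+1\in I$. This proves (\ref{Ising}). The translation
$z_i\to\omega z_i$ commutes with all $d_i$ and $K_i$ and is therefore
diagonal. The operator $\Phi^{N-\ell}$ interchanges the two blocks of
letters, so $V\ket s\propto\ket{{-s}}$. Finally, a matrix element of
$S^+$ between states with $\ell$ and $\ell+1$ up spins is
$\sqrt{(\ell+1)(N-\ell)}$ times their scalar product in $\cF$. This
vanishes unless their sets are $I$ and $I\cup\{a\}$, and then only
arrangements with $w_{\ell+1}=a$ contribute. The corresponding parts of
the two vectors are invariant under $S_\ell\times S_{N-\ell-1}$, hence
parallel by the argument above. By (\ref{cw}) their squared norms are
\[
 \frac{1}{N-\ell}\prod_{b\notin I\cup\{a\}}\Bigl(1-\frac{1}{a-b}\Bigr)
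 \qquad\mbox{and}\qquad
 \frac{1}{\ell+1}\prod_{b\in I}\Bigl(1+\frac{1}{a-b}\Bigr),
\]
and (\ref{W}) follows.

We turn to the proof of (\ref{mu}). Put $F_a=E_a^\dagger$. Since
$[D,E_a]=\lambda_aE_a$, we have
\begin{align*}
 B^+&:=\sum_a(\lambda_a+\hf)E_a=[D,S^+]+\hf S^+ ,\\
 B^-&:=\sum_a(\lambda_a-\hf)F_a=-[D,S^-]-\hf S^- .
\end{align*}
Insert (\ref{DV}) and use
$\omega^j/(\omega^j-\omega^k)=\hf-\frac{\ii}{2}\cot((j-k)\pi/N)$. On
states with $S^z=0$ the result is
\begin{equation}\label{B}
 B^\pm=\pm\frac{\ii}{2}\sum_{j\ne k}\cot((j-k)\pi/N)\,
 \sigma_j^\pm\sigma_k^z .
\end{equation}
In a N\'eel state the sites $j+r$ and $j-r$ carry the same spin, and the
cotangent is odd. Hence
\begin{equation}\label{ann}
 S^z\ket\cN=B^+\ket\cN=B^-\ket\cN=0 .
\end{equation}
Up to and including (\ref{ratio}) we use no other property of $\ket\cN$.

Because $[S^+,S^-]$ is diagonal, $[E_a,F_b]=0$ for $a\ne b$. By
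(\ref{W}), $[E_a,F_a]$ is diagonal with eigenvalue $s_aW_a(s)$. These
eigenvalues appear in the partial fraction expansion
\[
 \prod_{b=1}^N\Bigl(1-\frac{s_b}{u-\lambda_b}\Bigr)
 =1-\sum_{a=1}^N\frac{s_aW_a(s)}{u-\lambda_a} .
\]
If $\sum_bs_b=0$, the logarithm of the left hand side has no term of
order $u^{-1}$ at large $u$. Since $\sum_b\lambda_b=0$, its term of order
$u^{-3}$ is $-u^{-3}\sum_b\lambda_b^2s_b$. It follows that
$\sum_as_aW_a=0$ and $\sum_a\lambda_a^2s_aW_a=\sum_a\lambda_a^2s_a$. On
states with $S^z=0$ we therefore have
\[
 [B^+,B^-]=\sum_a(\lambda_a^2-\tfrac14)[E_a,F_a]=Q ,
\]
where $Q$ is the diagonal operator $\sum_a\lambda_a^2s_a$. By (\ref{ann}),
$Q\ket\cN=0$. Hence $QE_a\ket\cN=2\lambda_a^2E_a\ket\cN$. Only $a$ and
$\bar a$ share this eigenvalue, and $\lambda_{\bar a}=-\lambda_a$. The
single equation $B^+\ket\cN=0$ thus splits into $M$ equations,
\begin{equation}\label{two}
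 (\lambda_a+\hf)E_a\ket\cN=(\lambda_a-\hf)E_{\bar a}\ket\cN ,
 \qquad a=1,\dots,M .
\end{equation}

Let $a<M$, and let $s$ and $s'$ be mirror words that differ only at $a$
and $\bar a$, with $s_a=-1$ and $s'_a=+1$. Then $E_a\ket s$ and
$E_{\bar a}\ket{s'}$ are multiples of the same basis vector. The
substitution $b\to\bar b$ in (\ref{W}) shows that
\begin{equation}\label{WW}
 W_a(s)=\Bigl(1-\frac{1}{2\lambda_a}\Bigr)X,\qquad
 W_{\bar a}(s')=\Bigl(1+\frac{1}{2\lambda_a}\Bigr)X ,
\end{equation}
with the same factor $X=\prod_{b\ne a,\bar a}(1+s_b/(a-b))$. This factor
is non-zero if $(s_{a-1},s_{a+1})=(+,-)$, where the condition on
$s_{a-1}$ is void for $a=1$. In that case we take the component of
(\ref{two}) along the common basis vector, form the squared modulus, and
obtain
\begin{equation}\label{ratio}
 (\lambda_a+\hf)\,\mu(s)=(\lambda_a-\hf)\,\mu(s') .
\end{equation}

Passing from $s'$ to $s$ moves a wall of type $(+,-)$ from $k=a$ to the
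free position $k=a-1$, or removes it if $a=1$, and does the mirror image
of this in the right half. By (\ref{ratio}) the weight is multiplied by
$(M-a)/(M+1-a)$. Now $V\ket\cN$ is, up to a phase, the translate of
$\ket\cN$ by one site. Hence $\mu(-s)=\mu(s)$, and the same rule holds
for walls of type $(-,+)$. We may therefore remove the walls of the left
half one after another, always taking the leftmost. Removing the wall at
$k$ multiplies the weight by $(M-k)/M$. At the end we reach
$(+,\dots,+,-,\dots,-)$ or its negative. The first of these is the
constant function, that is, the uniform superposition of all
$\binom NM$ spin configurations, and its weight is $\binom NM^{-1}$. This
proves (\ref{mu}) for mirror words. By (\ref{norm}) their weights add up
to one, so all other weights vanish. The proof of (\ref{BCS}) is complete.

Two special values can be compared with direct calculations. For the
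alternating word $(-,+,\dots,-,+)$, which is the antiferromagnetic ground
state, (\ref{mu}) gives $M^MM!/(2M)!$. The same number follows from the
Jastrow wave function \cite{Haldane88,Shastry88}, whose modulus on the
N\'eel configuration is $M^M$ and whose squared norm is $N^M(2M-1)!!$
(see \cite{JLM26}). The conserved occupation numbers in the N\'eel state
are
\begin{equation}
 \langle f_k^\dagger f_k\rangle=\frac{1}{1+|1-2k/N|} ,
\end{equation}
and $\langle D\rangle=0$. With (\ref{free}) they give
$\langle H\rangle=N^3/16$, as does (\ref{H}).

The time evolution is now elementary. Let
$G(t)=\langle\cN|e^{-\ii Ht}\ket\cN$, and let $G_{\rm ap}(t)$ be the same
amplitude for the antiperiodic chain $H+D$. On mirror words
$H+D=M^2/2+\sum_{k<M}\varepsilon_kn_k$ and
$D=\sum_{a\le M}\lambda_as_a$. Put
\[
 \alpha_k^\pm=1-p_k\pm p_ke^{-\ii\varepsilon_kt},\quad
 L_k=\begin{pmatrix}\alpha_k^+&0\\0&\alpha_k^-\end{pmatrix},\quad
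 R_a=\begin{pmatrix}\cos\lambda_at&\ii\sin\lambda_at\\
                    \ii\sin\lambda_at&\cos\lambda_at\end{pmatrix}.
\]
Summing over $s_1,\dots,s_M$ with $2\times2$ transfer matrices, written
in the basis $(1,\pm1)/\sqrt2$, we find for all even $N$ and all $t$
\begin{align}
 G(t)&=e^{-\ii M^2t/2}\,
   \bigl(R_ML_{M-1}R_{M-1}\cdots L_1R_1\bigr)_{11} ,\label{G}\\
 G_{\rm ap}(t)&=e^{-\ii M^2t/2}\prod_{k=1}^{M-1}
   \bigl(1-p_k+p_ke^{-\ii\varepsilon_kt}\bigr) .\label{Gap}
\end{align}
For $N=4$, for instance,
$G(t)=\frac16+\frac12e^{-4\ii t}+\frac13e^{-6\ii t}$.

The thermodynamic limit is taken at fixed $\tau=N^2t$. From (\ref{Gap}),
\begin{equation}\label{rate}
 \lim_{N\to\infty}\frac1N\log|G_{\rm ap}|
 =\int_0^{1/2}dx\,\log\frac{|1-2x+e^{-\ii\tau x(1-x)}|}{2-2x} .
\end{equation}
The numerator is at least $2x$, and it equals $2$ at $x=0$. So the limit
is real analytic for all real $\tau$, and the antiperiodic chain has no
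dynamical phase transition in this quench.

For $|\tau|\le2\pi$ the periodic chain has the same limit, and in fact
$G/G_{\rm ap}=1+O(1/N)$. To see this, note that
$\alpha_k^-/\alpha_k^+=\gamma(k/N)$ with
\[
 \gamma(x)=\frac{1-2x-e^{-\ii\tau x(1-x)}}{1-2x+e^{-\ii\tau x(1-x)}} .
\]
This function is smooth on $[0,\hf]$ and satisfies $|1-\gamma|\ge1$. For
$|\tau|\le2\pi$ it also satisfies $|\gamma|\le1$, so that the matrices
$R_aL_{a-1}/\alpha^+_{a-1}$ have norm at most one. Since
$\lambda_at=O(1/N)$, the vectors
$u_a=\bigl(1,\ \ii\lambda_at/(1-\gamma(a/N))\bigr)^T$ obey
$R_aL_{a-1}u_{a-1}/\alpha_{a-1}^+=u_a+O(N^{-2})$ uniformly in $a$.
Moreover $R_1(1,0)^T=u_1+O(1/N)$. Adding the errors gives the assertion.

The method also gives the intensity of the longest spin wave,
$\tilde S=\sum_j\omega^{-j}\sigma_j^-=VS^+V^{-1}$. In the state
$e^{-\ii Ht}\ket\cN$ it is
\begin{gather}
 \langle\tilde S^\dagger\tilde S\rangle(t)=\sum_{a=1}^M\nu_a
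 \Bigl(\cos^22\lambda_at+\frac{\sin^22\lambda_at}{4\lambda_a^2}\Bigr),
 \label{wave}\\
 \nu_a=\Bigl(\frac{2\lambda_a}{\lambda_a+\hf}\Bigr)^2
 \sum_{s:\,s_{\bar a}=-1}\mu(s)\,W_{\bar a}(s) .\nonumber
\end{gather}
By (\ref{W}) and (\ref{mu}) each $\nu_a$ is again given by a product of
$2\times2$ matrices. To derive (\ref{wave}), note that $V^{-1}HV=H+2D$
by (\ref{free}), and that $\ket{\cN'}=V^{-1}\ket\cN$ is the other N\'eel
state up to a phase. Since $H$ commutes with $S^+$ and $D$, the left hand
side is the squared norm of $\sum_ae^{2\ii\lambda_at}E_a\ket{\cN'}$. The
vectors $\chi_a=(E_a+E_{\bar a})\ket{\cN'}$, $a\le M$, are orthogonal,
because they belong to different eigenvalues of $Q$. By (\ref{two}),
$E_a\ket{\cN'}$ and $E_{\bar a}\ket{\cN'}$ are $\chi_a$ times
$(\lambda_a-\hf)/(2\lambda_a)$ and $(\lambda_a+\hf)/(2\lambda_a)$,
respectively. This gives (\ref{wave}) with $\nu_a=\|\chi_a\|^2$.

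A second state that can be expanded is the product $\ket\cC$ of singlets
on the antipodal pairs $(j,j+M)$, a crosscap state in the sense of
\cite{CaKo22}. It, too, is supported on mirror words, and there
\begin{equation}\label{cross}
 |\langle s\ket\cC|^2=\prod_{a=1}^M\frac{\lambda_a-s_a/2}{2\lambda_a} .
\end{equation}
Here the letters are independent, rather than the walls. For the proof,
observe that $V\ket\cC$ is, up to a phase, the product of the triplets
$(\ket{{\uparrow\downarrow}}+\ket{{\downarrow\uparrow}})/\sqrt2$. On this
state $\sigma^\pm_{j+M}$ acts like $\sigma_j^\pm$, and $\sigma^z_{k+M}$
acts like $-\sigma^z_k$. The terms $(j,k)$ and $(j+M,k+M)$ in (\ref{B})
therefore cancel, while the cotangent vanishes for $k=j+M$. So $V\ket\cC$
satisfies (\ref{ann}), and its weights satisfy (\ref{ratio}). Moreover,
$QV\ket\cC=0$ implies $Q\ket\cC=0$, so that $S^+\ket\cC=0$ splits into
$E_a\ket\cC=-E_{\bar a}\ket\cC$.

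Now compare the weights in $\ket\cC$ of two mirror words that differ
only at $a<M$ and $\bar a$. The word with $s_a=-1$ has
$(\lambda_a+\hf)/(\lambda_a-\hf)$ times the weight of the other one,
provided that $(s_{a-1},s_{a+1})=(-,+)$ or $(+,-)$. In the first case
this is (\ref{ratio}) for $V\ket\cC$. In the second case it follows from
$E_a\ket\cC=-E_{\bar a}\ket\cC$ and (\ref{WW}). As before, these moves
connect every mirror word with $s_M=-1$ to $(-,\dots,-,+,\dots,+)$. The
weight of this word is the squared overlap of $V\ket\cC$ with the uniform
superposition, which is
$2^M\binom NM^{-1}=\prod_{a\le M}(\lambda_a+\hf)/(2\lambda_a)$. This
proves (\ref{cross}) for $s_M=-1$. These weights already add up to one,
and for $s_M=+1$ the right hand side of (\ref{cross}) is zero, as it
must be.

For the Heisenberg chain the N\'eel overlaps are ratios of determinants,
to be evaluated on solutions of the Bethe equations \cite{BDWC14}, and
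the return amplitude has been obtained in the thermodynamic limit from
the quantum transfer matrix \cite{PPV18}. Our mirror condition is the
analogue of the pairing of rapidities in integrable quenches
\cite{PPV17}. The idea of deriving overlaps from a twisted Yangian
symmetry of the state, which is the content of (\ref{ann}), and from
recursion relations comes from that field \cite{LGKLP20,GoPo21}. What is
special to the inverse-square chain is the operator $V$. It relates
different Yangian multiplets and so reduces the weights to the
independent pair probabilities in (\ref{BCS}).

Together with \cite{GoWa95} this covers, for every su(m$|$n) chain, all
configurations that alternate between two basis states of a site. The
dynamics stays within the span of these two states. It is that of
su(1$|$1) if one is bosonic and one fermionic, and otherwise that of
su(2), with $P_{jk}\to-P_{jk}$ if both are fermionic. We have not treated
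configurations of longer period, nor evaluated the large $N$ limit of the
exact formula (\ref{G}) for $|\tau|>2\pi$.

\end{document}
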